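\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Ivanisvili--Volberg inequality]{The Ivanisvili--Volberg inequality via two linear equations: evolving a majorant of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ivanisvili--Volberg inequality in which a function and the length of its gradient evolve separately, each by a scalar linear equation. One integration by parts then produces the $2\times2$ matrix of the hypothesis. No Bochner formula or $\Gamma_2$ inequality is needed.
\end{abstract}

\maketitle

\section{Introduction: a function and a majorant of its gradient}

Write $\gamma$ for the standard Gaussian measure on $\R^n$. Fix a bounded closed interval $\Omega$, and put $\R_+=[0,\infty)$. This note gives a new proof of the main theorem of \cite{IV}.

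\begin{theorem}[Ivanisvili--Volberg]\label{main}
Let $M\in C^2(\Omega\times\R_+)$ satisfy
\begin{equation}\label{matrix}
\begin{pmatrix}
M_{xx}+\frac{M_y}{y}&M_{xy}\\
M_{xy}&M_{yy}
\end{pmatrix}\le0\qquad\text{for } x\in\Omega,\ y>0.
\end{equation}
Then for every $f\in C^1(\R^n;\Omega)$,
\begin{equation}\label{ineq}
\int_{\R^n}M(f,\|\nabla f\|)\,d\gamma\le M\Big(\int_{\R^n}f\,d\gamma,0\Big).
\end{equation}
\end{theorem}

In \cite{IV} it is assumed that $f$ is smooth and that $M(x,\sqrt y)$ is $C^2$, which implies that $M$ is $C^2$. So Theorem~\ref{main} contains the original statement. No growth condition is placed on $\nabla f$. We will see that $M$ is bounded above, so the left side of \eqref{ineq} is defined in $[-\infty,\infty)$.

The method also gives the version for uniformly log-concave measures, again due to \cite{IV}.

\begin{corollary}\label{cor}
Let $M$ be as in Theorem~\ref{main}. Let $d\mu=e^{-U(z)}dz$ be a probability measure, where $U$ is smooth and $\operatorname{Hess}U\ge R\cdot\mathrm{Id}$ for some $R>0$. Then for every $f\in C^1(\R^n;\Omega)$,
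\begin{equation}\label{ineqmu}
\int_{\R^n}M\Big(f,\frac{\|\nabla f\|}{\sqrt R}\Big)d\mu\le M\Big(\int_{\R^n}f\,d\mu,0\Big).
\end{equation}
\end{corollary}

Section~\ref{proof} contains the entire proof of Theorem~\ref{main}, and Section~\ref{relation} compares it with earlier arguments. Section~\ref{further}, which is not needed for Theorem~\ref{main}, repeats the computation for other diffusions. It yields Corollary~\ref{cor}, the pointwise interpolation inequality of \cite{IV}, and an application in which no curvature bound is available.

\subsection{The classical inequalities and their common proof}

The choices
\[
M=x^2-y^2,\qquad M=x\ln x-\frac{y^2}{2x},\qquad M=-\sqrt{I^2(x)+y^2},
\]
on intervals where they are smooth, give the Poincar\'e inequality, the log-Sobolev inequality of Gross \cite{Gr}, and Bobkov's form of Gaussian isoperimetry \cite{Bo}. Here $I=\Phi'\circ\Phi^{-1}$, and $\Phi$ is the normal distribution function.

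Let $P_t$ be the Ornstein--Uhlenbeck semigroup. In the tradition of Bakry--\'Emery \cite{BE} and Bakry--Ledoux \cite{BL}, the proof in \cite{IV} follows $M$ along the pair $(P_tf,\|\nabla P_tf\|)$. So does the shorter proof of Duggal, Malliaris, Melbourne and Roberto \cite{DMMR}, the simplest one known to us. Most of the work in both comes from the second entry, which is not smooth and solves no closed equation. We follow instead the pair
\[
\big(P_tf,\ e^{-t}P_t\|\nabla f\|\big).
\]
It has the same endpoints at $t=0$ and $t=\infty$, and each of its entries solves a linear equation.

\section{Two linear equations. The proof of Theorem~\ref{main}}

\subsection{The proof}\label{proof}

\subsubsection{The hypothesis}
As observed in \cite{IV}, we have $M_y\le0$. Indeed, \eqref{matrix} gives $M_y\le-yM_{xx}$, hence $M_y(x,0)\le0$, and it also gives $M_{yy}\le0$. In particular $M\le\max_\Omega M(\cdot,0)$.

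For vectors $a,b$ of the same dimension, test \eqref{matrix} on each pair $(a_j,b_j)$ and sum over $j$. Since $-M_y\|a\|^2/y\le-yM_y$ when $\|a\|\le y$, we get
\begin{equation}\label{key}
Q(a,b):=M_{xx}\|a\|^2+2M_{xy}\,a\cdot b+M_{yy}\|b\|^2\le-yM_y
\qquad\text{if }\|a\|\le y.
\end{equation}
This also holds at $y=0$, where $a=0$ and $M_{yy}\le0$ by continuity.

\subsubsection{The flow}
Let $f:\R^n\to\Omega$ be Lipschitz, and let $g$ be a bounded continuous function with $\|\nabla f\|\le g$ almost everywhere. Set
\[
u=P_tf,\qquad v=e^{-t}P_tg,\qquad\text{where}\quad
P_t\varphi(z)=\int\varphi\big(e^{-t}z+\sqrt{1-e^{-2t}}\,w\big)\,d\gamma(w).
\]
With $L=\Delta-z\cdot\nabla$, we have for $t>0$
\[
\partial_tu=Lu,\qquad \partial_tv=Lv-v,\qquad
\|\nabla u\|=e^{-t}\|P_t\nabla f\|\le v.
\]
The last inequality is the triangle inequality under the integral sign. Evaluate the derivatives of $M$ at $(u,v)$, integrate by parts using $\int\psi\,L\varphi\,d\gamma=-\int\nabla\psi\cdot\nabla\varphi\,d\gamma$, and apply \eqref{key}:
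\begin{equation}\label{mono}
\begin{aligned}
\frac{d}{dt}\int M(u,v)\,d\gamma
&=\int\big(M_xLu+M_yLv-vM_y\big)\,d\gamma\\
&=-\int\big(Q(\nabla u,\nabla v)+vM_y\big)\,d\gamma\ \ge\ 0.
\end{aligned}
\end{equation}
These operations are justified because $(u,v)$ stays in the compact set $\Omega\times[0,\sup g]$, while the spatial derivatives of $u$ and $v$ are bounded locally uniformly in $t>0$ (differentiate the Gaussian kernel).

The pair $(u,v)$ tends pointwise to $(f,g)$ as $t\to0$, and to $(\int f\,d\gamma,0)$ as $t\to\infty$. By bounded convergence,
\begin{equation}\label{pair}
\int M(f,g)\,d\gamma\le M\Big(\int f\,d\gamma,0\Big).
\end{equation}
Taking $g=\|\nabla f\|$ proves Theorem~\ref{main} when $\nabla f$ is bounded.

\subsubsection{Unbounded gradients}
Let $f\in C^1(\R^n;\Omega)$ be arbitrary. Subtracting a constant from $M$, assume $M\le0$. We may suppose that $h=M(f,\|\nabla f\|)$ is $\gamma$-integrable, since otherwise the left side of \eqref{ineq} is $-\infty$.

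Let $H(r)\le0$ be the mean of $h$ on the sphere $\|z\|=r$. The $\gamma$-average of $h$ over $\{\|z\|>k\}$ is an average of such means, so it is at most $H(r_k)$ for some $r_k>k$. Let $\pi_k$ be the nearest point projection onto the ball $\|z\|\le r_k$. It is $1$-Lipschitz, so \eqref{pair} applies to $f\circ\pi_k$ with $g=\|\nabla f\|\circ\pi_k$. Therefore
\begin{align*}
M\Big(\int f\circ\pi_k\,d\gamma,0\Big)\ge\int h\circ\pi_k\,d\gamma
&=\int_{\|z\|\le r_k}h\,d\gamma+\gamma(\|z\|>r_k)\,H(r_k)\\
&\ge\int h\,d\gamma+\int_{\|z\|>k}h\,d\gamma .
\end{align*}
Letting $k\to\infty$ gives \eqref{ineq}. \qed

\subsection{Comparison with the earlier approaches}\label{relation}

\subsubsection{Maximum principle and $\Gamma$-calculus}
A proof that differentiates $M(u,\|\nabla u\|)$ has three tasks which do not arise in \eqref{mono}.
\begin{enumerate}
\item It must compute the evolution of $\|\nabla u\|^2$, through the commutator $[L,\nabla]$ or Bochner's formula.
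\item It must reduce the resulting expression in $\operatorname{Hess}u$ to the $2\times2$ condition \eqref{matrix}. In \cite{IV} this is done by decomposing an $(n+1)\times(n+1)$ matrix. In \cite{DMMR} the tool is the self-improved curvature inequality $\Gamma_2(u)\ge R\,\Gamma(u)+\Gamma(\Gamma(u))/(4\Gamma(u))$.
\item It must handle the zeros of $\nabla u$. This is why smoothness is usually imposed on $M(x,\sqrt y)$.
\end{enumerate}

Using the bound $\|\nabla P_tf\|\le e^{-t}P_t\|\nabla f\|$ in place of $\Gamma_2$ is classical for the log-Sobolev inequality and for the weaker, additive form of Bobkov's inequality; see \cite{BGL,BL,BBBC}. There the bound is applied after differentiating a functional of $P_tf$ alone. Here its right side is put inside the functional.

\subsubsection{Stochastic calculus}
The closest precursor is the Brownian proof of Bobkov's inequality by Barthe and Maurey \cite{BM}; see also Capitaine, Hsu and Ledoux \cite{CHL}. The lemma of \cite{BM} involves two martingales, and asks only that the second one, $N_t$, dominate the diffusion coefficient of the first. Its analogue for general $M$ is stated in \cite[Proposition~1]{IV}, and \eqref{key} is the drift inequality behind it.

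In \cite{IV} that proposition is applied with $N_t=\mathbb E[f'(B_1)\mid\mathcal F_t]$, which gives the case $n=1$. In this language our $v$ corresponds to $N_t=\mathbb E[\,\|\nabla f(B_1)\|\mid\mathcal F_t]$. The contribution of this note is the choice to take the norm \emph{before} averaging. It makes the scalar computation sufficient in every dimension.

\section{Other diffusions}\label{further}

Let $L=X_1^2+\dots+X_d^2+X_0$, where the $X_j$ are smooth vector fields on $\R^n$, and now write $\nabla=(X_1,\dots,X_d)$. Suppose that the diffusion $\xi_t$ generated by $L$ does not explode. Suppose also that, for bounded continuous $\varphi$, the function $P_t\varphi(z)=\mathbb E_z\varphi(\xi_t)$ is continuous on $[0,\infty)\times\R^n$ and is a smooth solution of $\partial_tu=Lu$ for $t>0$. These properties are classical in both examples below.

\begin{theorem}\label{general}
Let $M$ be as in Theorem~\ref{main}. Let $f:\R^n\to\Omega$ and $g:\R^n\to\R_+$ be bounded and continuous, and suppose that
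\[
\|\nabla P_tf\|\le c(t)\,P_tg\qquad(0<t<T)
\]
for a continuous function $c>0$ on $[0,T]$. If $\lambda:[0,T]\to\R_+$ satisfies $\lambda(t)^2=\lambda(T)^2+2\int_t^Tc(s)^2ds$, then
\[
P_T\big[M(f,\lambda(0)g)\big]\le M\big(P_Tf,\lambda(T)P_Tg\big).
\]
\end{theorem}

\begin{proof}
Put $u=P_tf$, $v=\lambda P_tg$ and $w=M(u,v)$. For $0<t<T$ let $\kappa=c/\lambda$. Then $\partial_tv=Lv-\kappa^2v$ and $\|\nabla u\|\le\kappa v$. The chain rule and \eqref{key}, with $a=\nabla u/\kappa$ and $b=\nabla v/\kappa$, give
\[
(L-\partial_t)w=Q(\nabla u,\nabla v)+\kappa^2vM_y\le0.
\]
Let $0<t_0<t_1<T$. By It\^o's formula, $w(t_1-s,\xi_s)$ is a local supermartingale for $0\le s\le t_1-t_0$. It is bounded, so $\mathbb E_zw(t_0,\xi_{t_1-t_0})\le w(t_1,z)$. Let $t_0\to0$ and $t_1\to T$.
\end{proof}

\subsection{Log-concave measures: proof of Corollary~\ref{cor}}
Take $L=\Delta-\nabla U\cdot\nabla$, which has invariant measure $\mu$. Let $\xi,\xi'$ solve $d\xi=\sqrt2\,dB-\nabla U(\xi)\,dt$ with the same Brownian motion, starting from $z$ and $z'$. The bound on $\operatorname{Hess}U$ gives $\frac d{dt}\|\xi_t-\xi_t'\|^2\le-2R\|\xi_t-\xi_t'\|^2$, so
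\begin{equation}\label{coupling}
\|\xi_t-\xi_t'\|\le e^{-Rt}\|z-z'\|.
\end{equation}

Suppose first that $\nabla f$ is bounded. Divide $\mathbb E|f(\xi_t)-f(\xi_t')|$ by $\|z-z'\|$ and let $z'\to z$. This gives the familiar estimate $\|\nabla P_tf\|\le e^{-Rt}P_t\|\nabla f\|$. Apply Theorem~\ref{general} with $c=e^{-Rt}$ and $\lambda=e^{-Rt}/\sqrt R$, and then use $M_y\le0$:
\begin{equation}\label{local}
P_T\Big[M\Big(f,\frac{\|\nabla f\|}{\sqrt R}\Big)\Big]
\le M\Big(P_Tf,\frac{e^{-RT}P_T\|\nabla f\|}{\sqrt R}\Big)
\le M\Big(P_Tf,\frac{\|\nabla P_Tf\|}{\sqrt R}\Big).
\end{equation}
The outer terms form the pointwise interpolation inequality of \cite{IV}. By \eqref{coupling} and the invariance of $\mu$, we have $P_Tf\to\int f\,d\mu$ pointwise. Integrating \eqref{local} against $\mu$ and letting $T\to\infty$ proves \eqref{ineqmu}.

For general $f$, fix a closed ball $K$ centered at $0$. Choose a smooth convex $\psi\ge0$ whose zero set is $K$, and a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Apply the case just proved to $\chi f+(1-\chi)f(0)$ and to the probability measure proportional to $e^{-U-k\psi}$. As $k\to\infty$, bounded convergence gives \eqref{ineqmu} for $f$ and the measure $\mu$ conditioned on $K$. Finally let $K\uparrow\R^n$; monotone convergence applies because $M$ is bounded above. \qed

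\subsection{Bobkov's inequality: the Heisenberg group}
The last example shows that the argument needs less than the proofs based on curvature. On $\R^3$ take
\[
X_1=\partial_1-\tfrac{z_2}{2}\partial_3,\qquad X_2=\partial_2+\tfrac{z_1}{2}\partial_3,\qquad L=X_1^2+X_2^2.
\]
No inequality $\Gamma_2\ge\rho\,\Gamma$ with $\rho\in\R$ holds for this operator \cite{BBBC}. However, a theorem of H.-Q.~Li \cite{Li} provides a constant $C$ such that $\|\nabla P_tf\|\le C\,P_t\|\nabla f\|$ for all $t>0$ and all $f\in C_c^\infty(\R^3)$. For such $f$ with values in $[0,1]$ we obtain
\begin{equation}\label{heis}
I(P_Tf)\le P_T\sqrt{I^2(f)+2C^2T\|\nabla f\|^2}.
\end{equation}

\emph{Proof of \eqref{heis}.} Let $M=-\sqrt{I^2(x)+y^2}$ and $\Omega=[\varepsilon,1-\varepsilon]$. Since $II''=-1$, the quadratic form of the matrix in \eqref{matrix} is
\[
(\alpha,\beta)\mapsto-\frac{(yI'\alpha-I\beta)^2}{(I^2+y^2)^{3/2}}\le0.
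\]
Apply Theorem~\ref{general} to $\varepsilon+(1-2\varepsilon)f$ with $g=\|\nabla f\|$, $c=C$ and $\lambda(T)=0$. Then let $\varepsilon\to0$. \qed

\medskip
In particular, $I(P_Tf)-P_TI(f)\le C\sqrt{2T}\,P_T\|\nabla f\|$. This is \cite[Lemma~6.4]{BBBC} with $C$ in place of $C^2$.

\end{document}
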